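\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}

\begin{document}
\title{Connected Lie groups acting transitively on pseudo-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the connected subgroups of $SO(p,k)$ that act transitively on a pseudo-sphere, in every signature and without assuming that they are reductive or closed. The irreducible ones are real forms of the groups transitive on round spheres. All others stabilise a maximal isotropic subspace and are built from a transitive linear group and two modules. As an application we describe the Lie groups with a complete left-invariant metric of constant non-zero curvature, in any signature.\\[1mm]
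{\em MSC:} 53C30; 53C50; 22F30; 22E46.\\[1mm]
{\em Keywords:} Transitive actions; pseudo-Riemannian space forms; anti-de Sitter space; left-invariant metrics.
\end{abstract}

\section{Background, result, and applications}

By the work of Montgomery, Samelson and Borel \cite{MS,Bo}, a connected group of rotations that is transitive on a round sphere is one of
\begin{equation}\label{borel}
\begin{gathered}
SO(n),\ U(n),\ SU(n),\ Sp(n),\ Sp(n)U(1),\ Sp(n)Sp(1),\\
G_2,\ Spin(7),\ Spin(9).
\end{gathered}
\end{equation}
In this paper we solve the same problem for indefinite scalar products. Let $V=\R^{p,k}$ have $p\ge1$ positive and $k\ge 1$ negative directions, and let
\[Q=\{z\in V\mid \langle z,z\rangle=-1\}.\]
This is the model of constant curvature $-1$ in signature $(p,k-1)$. The other pseudo-sphere is obtained by changing the sign of the scalar product. We call a connected Lie subgroup $G\subset SO(V)$ {\em transitive} if it is transitive on the components of $Q$, that is, if all its orbits in $Q$ are open. For $k\ge2$ there is only one component.

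Several cases are known. The reductive transitive groups are covered by Onishchik's work on decompositions of reductive groups \cite{On}; see also Wolf's classification of isotropic manifolds \cite{Wo}. For real hyperbolic space, $k=1$, the transitive groups were found by Castrill\'on L\'opez, Gadea and Swann \cite{CGS}. For anti-de Sitter space, $k=2$, dimension four is treated in \cite{FU}, and Oh and Witte \cite{OW} found continuous families of solvable groups that act properly and cocompactly. We are not aware of a classification in all dimensions for any $k\geq 2$.

To state the result, suppose that $I\subset V$ is isotropic of dimension $k$. Then $V=I\oplus W\oplus I^*$, where $W$ is Euclidean of dimension $p-k$, and the stabiliser of $I$ has the Lie algebra
\[\mf p=\mf{gl}(I)\oplus\mf{so}(W)\oplus \Hom(I^*,W)\oplus\Lambda^2I .\]
A subalgebra $\mf l\subset\mf{gl}(I)$ is {\em linearly transitive} if $\mf l\,\ell=I^*$ for all $\ell\in I^*\setminus0$. These algebras are listed in Theorem \ref{linear}. For each of them we single out the {\em ample} submodules of $\Lambda^2I$ in Definition \ref{ample}, and list them in Proposition \ref{table}.

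\begin{theo}\label{main}
A connected Lie subgroup $G\subset SO(p,k)$ is transitive if and only if it is conjugate in $O(p,k)$ to one of the following.
\begin{enumerate}
\item A group of the following table, in its natural representation, the invariant scalar product being taken with either sign.
\[
\begin{array}{l|l}
G&(p,k)\\ \hline
SO_0(p,k)&\text{any}\\
U(a,b),\ SU(a,b)&(2a,2b)\\
Sp(a,b),\ Sp(a,b)U(1),\ Sp(a,b)Sp(1)&(4a,4b)\\
Sp(2n,\R)SO(2),\ Sp(2n,\R)SL(2,\R)&(2n,2n)\\
G_{2(2)}&(4,3),\ (3,4)\\
Spin_0(4,3)&(4,4)\\
Spin_0(8,1),\ Spin_0(5,4)&(8,8)
\end{array}
\]
\item For $p\ge k$, a group with Lie algebra $\mf g=\mf r+\mf h+\mf z\subset \mf p$, where
\begin{enumerate}
\item[(a)] $\mf r\subset\mf{gl}(I)\oplus\mf{so}(W)\oplus\Lambda^2I$ is a subalgebra whose projection $\mf l$ to $\mf{gl}(I)$ is linearly transitive, and whose $\Lambda^2I$-components are annihilated by $\mf l$;
\item[(b)] $\mf h\subset\Hom(I^*,W)$ and $\mf z\subset\Lambda^2I$ are $\mf r$-submodules with $[\mf h,\mf h]\subset\mf z$;
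\item[(c)] $\mf h\ell=W$ for one, and hence every, $\ell\in I^*\setminus 0$, and $\mf z$ is ample.
\end{enumerate}
\end{enumerate}
\end{theo}

The second part is the new one. It cannot be reduced to a finite table. The algebra $\mf r$ may act on $W$ by an arbitrary orthogonal representation, and $\mf h$ may vary continuously even when $\mf r$ and $\mf z$ are fixed. In Lorentzian signature the theorem takes the following form.

\begin{cor}\label{ads}
Up to conjugation, the connected subgroups of $SO(n,2)$, $n\ge2$, that are transitive on anti-de Sitter space are
\begin{enumerate}
\item $SO_0(n,2)$, and $U(n/2,1)$ and $SU(n/2,1)$ for even $n$;
\item for $n=2$, the groups $SL(2,\R)$ and $GL^+(2,\R)$ acting on $I\oplus I^*$;
\item the groups with Lie algebra $\mf r\oplus\mf h\oplus\Lambda^2I$, where $\mf r$ is a subalgebra of $\mf{gl}(2,\R)\oplus\mf{so}(n-2)$, and either $\mf l\supset\mf{sl}(2,\R)$ and $\mf h=\Hom(I^*,W)$, or $\mf l=\mf{gl}(1,\C)$ and $\mf h$ is any $\mf r$-submodule with $\mf h\ell=W$.
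\end{enumerate}
\end{cor}

Our second application concerns left-invariant metrics of constant curvature, which were studied by Milnor \cite{Mi} in Riemannian and by Nomizu \cite{No} in Lorentzian signature. We describe the complete ones in all signatures; incomplete metrics are not considered. Write $L_a$ and $R_a$ for left and right multiplication by $a\in\HH$. Then $\Lambda^2\HH=\Lambda_L\oplus\Lambda_R$, where the summands consist of the $L_a$, respectively the $R_a$, with $a$ imaginary.

\begin{theo}\label{left}
Let $G$ be a simply connected Lie group with a complete left-invariant metric of curvature $-1$ and signature $(p,q)$, $p\ge1$. Then either $(p,q)=(2,1)$ and $G=\widetilde{SL}(2,\R)$, or $q\in\{0,1,3\}$ and $\mf g=\mf r\oplus\mf h\oplus\mf z\subset\mf p$ is given as follows.
\[
\begin{array}{c|c|c|c}
q&I^*&\mf l\ \text{acting on }I^*&\mf z\\ \hline
0&\R&\R&0\\
1&\C&\C&\Lambda^2I\\
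3&\HH&\Lambda_L\oplus\R(1+R_c),\ c\in\im\HH&\Lambda_L\text{ or }\Lambda_R
\end{array}
\]
Here $\mf r$ is the graph of a homomorphism $\mf l\to\mf{so}(W)$, and $\mf h$ is an $\mf r$-submodule on which $X\mapsto X(1)$ is a bijection onto $W$. For $q=3$ one also requires $\mf h\perp\mf h\circ\theta$ for all $\theta\in\mf z^\perp\subset\Lambda^2\HH$. The metric is pulled back from $Q$ by an orbit map. Conversely, all these data define complete metrics.
\end{theo}

For $q=3$ there are the obvious examples inside $Sp(n,1)Sp(1)$. In the appendix we give, for every $n\geq 2$, a family that is not of this kind.

The irreducible groups are handled by the theorem of Karpelevich and Mostow, which we use in the following form.

\begin{theo}[\cite{Ka,Mo1}]\label{KM}
If $G\subset O(V)$ is a reductive algebraic subgroup, then there is an orthogonal splitting $V=V_+\oplus V_-$ into a positive and a negative definite subspace whose Cartan involution preserves the Lie algebra of $G$.
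\end{theo}

For the reducible groups there are two difficulties. First, $G$ need not be algebraic, so it need not split along the Levi decomposition of $\mf p$. Secondly, transitivity along the fibres of $Q\to I^*$ can be supplied partly by $\mf l$ and partly by $\mf z$. The proof has four steps.
\begin{enumerate}
\item Show that a transitive group is irreducible or stabilises an isotropic subspace of dimension $k$.
\item In the first case, pass to the compact dual by Theorem \ref{KM} and use (\ref{borel}).
\item In the second case, use the algebraic hull to bring $\mf g$ into the form (a), (b).
\item Show that for such algebras transitivity is equivalent to (c).
\end{enumerate}

\section{Algebraic preliminaries}

\subsection{The stabiliser of a maximal isotropic subspace}

We write vectors of $V=I\oplus W\oplus I^*$ as $z=(v,w,\ell)$, with
\[\langle z,z\rangle=2\ell(v)+|w|^2 .\]
Note that $\ell\ne0$ on $Q$. An element $\beta\in\Lambda^2I$ is viewed both as a skew form on $I^*$ and as a map $I^*\to I$. For $X\in\Hom(I^*,W)$ let $X^t:W\to I$ be the transpose. The nilradical $\mf n=\Hom(I^*,W)\oplus\Lambda^2I$ of $\mf p$ acts by
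\[Xz=(-X^tw,X\ell,0),\qquad \beta z=(\beta\ell,0,0).\]
Hence $\Lambda^2I$ is central in $\mf n$, and
\begin{equation}\label{bracket}
[X,Y]=Y^tX-X^tY .
\end{equation}
In particular, conditions (a) and (b) imply that $\mf r+\mf h+\mf z$ is a subalgebra.

\subsection{Linearly transitive algebras}

We need the following classification.

\begin{theo}[\cite{Kr}; see also \cite{By}]\label{linear}
A linearly transitive subalgebra $\mf l\subset\mf{gl}(I)$ is of one of three types.
\begin{itemize}
\item {\em Conformal:} $\mf l\subset\R\,\mathrm{Id}\oplus\mf{so}(I)$ for some Euclidean product on $I$.
\item {\em Classical:} $\mf l=\mf s\oplus\mf c$, where $\mf s$ is $\mf{sl}(n,\D)$ with $n\geq 2$ and $\D=\R,\C,\HH$, or $\mf{sp}(2n,\D)$ with $\D=\R,\C$, in the standard representation, and $\mf c$ lies in the commutant $\D$.
\item {\em Exceptional:} $\mf l$ is $\mf{spin}(9,1)$ or $\mf{spin}(9,1)\oplus\R$, acting on $\R^{16}$.
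\end{itemize}
\end{theo}

In the conformal type, $\mf l\not\subset\mf{so}(I)$, and the projection $\mf k$ of $\mf l$ to $\mf{so}(I)$ is the Lie algebra of a group in (\ref{borel}). In the classical type, $\mf s$ is itself linearly transitive.

\begin{lem}\label{element}
Every linearly transitive $\mf l$ contains an element $E$ such that the set $\Sigma$ of real parts of its eigenvalues on $I$ does not contain $0$ and is disjoint from $\Sigma+\Sigma$.
\end{lem}
\begin{proof}
One can arrange $\Sigma=\{1\}$ in the conformal type, $\Sigma=\{1,1-n\}$ for $\mf{sl}(n,\D)$, and $\Sigma=\{\pm1\}$ for $\mf{sp}(2n,\D)$ and $\mf{spin}(9,1)$.
\end{proof}

\begin{de}\label{ample}
A {\em test pair} for $\mf l$ is a pair of linearly independent covectors $\ell,\ell'\in I^*$, where in the classical type we require in addition that $\ell'\in\D\ell$. An $\mf l$-submodule $\mf z\subset\Lambda^2I$ is {\em ample} if for every test pair there is $\beta\in\mf z$ with $\beta(\ell,\ell')\ne0$.
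\end{de}

In the classical type let $K_\ell\subset I$ be the annihilator of $\D\ell$. In the other two types put $K_\ell=0$. Taking annihilators, we see that $\mf z$ is ample if and only if
\begin{equation}\label{ample2}
K_\ell+\mf z\ell=\ker\ell
\end{equation}
for one, and hence every, $\ell\ne0$.

\subsection{Invariant subspaces}

\begin{lem}\label{dich}
Let $G$ be transitive. Then either $V$ is irreducible, or $p\ge k$ and $G$ stabilises an isotropic subspace $I$ of dimension $k$. In the second case the image $\mf l$ of $\mf g$ in $\mf{gl}(I)$ is linearly transitive.
\end{lem}
\begin{proof}
Let $U\ne0,V$ be invariant. Suppose that $U$ is non-degenerate, and let $z_U$ be the orthogonal projection of $z$ to $U$. The invariant quadratic form $\langle z_U,z_U\rangle$ is constant on $Q$, so it is a multiple of $\langle z,z\rangle$. This is impossible, because it is degenerate and non-zero.

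Hence $I=U\cap U^\perp$ is a non-zero invariant isotropic subspace. If $\dim I<k$, then $I^\perp$ contains a point of $Q$. Its orbit lies in $I^\perp$ and is not open. So $\dim I=k\le p$. The last claim follows because $Q\to V/I^\perp= I^*$ is an equivariant submersion onto $I^*\setminus0$.
\end{proof}

\section{Irreducible groups and their compact duals}

The next statement is known in substance \cite{On,Wo}. We include the short proof.

\begin{prop}\label{irr}
Every irreducible transitive group appears in the table of Theorem \ref{main}, and all groups in that table are transitive.
\end{prop}
\begin{proof}
Let $G$ be irreducible and transitive. Then $\mf g$ is reductive. By Schur's lemma its centre is zero or spanned by a complex structure, so $\mf g$ is algebraic. Choose $V=V_+\oplus V_-$ by Theorem \ref{KM}, and let $\mf g=\mf g_+\oplus\mf g_-$ be the decomposition into eigenspaces of the Cartan involution. The algebra $\mf g_u=\mf g_+\oplus i\mf g_-$ acts on the negative definite space $V_-\oplus iV_+$. For a unit vector $z\in V_-$ we have
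\[\dim\mf g_uz=\dim_\C\mf g_\C z=\dim\mf gz=p+k-1 .\]
So $\mf g_u$ is the Lie algebra of a group in (\ref{borel}), and $(\mf g,V)$ is a real form of its complexified representation.

We go through these real forms. The orthogonal algebra gives $\mf{so}(p,k)$, and $\mf g_2$ gives $\mf g_{2(2)}$. For $\mf{gl}(n,\C)$, and for $\mf{sl}(n,\C)$ with $n\geq3$, the module is $\C^n\oplus\C^{n*}$. Irreducibility of $V$ forces complex conjugation to exchange the two summands, so $\mf g$ is $\mf u(a,b)$ or $\mf{su}(a,b)$. In the symplectic cases the module is $\C^{2n}\otimes\C^2$. Here $\mf g$ is the sum of $\mf{sp}(a,b)$ and a subalgebra of $\mf{sp}(1)$, or of $\mf{sp}(2n,\R)$ and an irreducible subalgebra of $\mf{sl}(2,\R)$. Finally, the non-compact forms of $\mf{spin}(7)$ and $\mf{spin}(9)$ with a real spin module are $\mf{spin}(4,3)$, $\mf{spin}(8,1)$ and $\mf{spin}(5,4)$.

Conversely, let $G$ be in the table. Then $(G_\C,V_\C)$ is the complexification of a representation in (\ref{borel}). Let $z$ be a point of its unit sphere, which lies in the complex quadric $Q_\C$. The orbit $G_\C z$ is open in $Q_\C$. For the Hermitian norm we have $|gz|^2\ge|\langle gz,gz\rangle|=|z|^2$. An orbit of a complex reductive group that contains a vector of minimal length is closed \cite{KN}. Hence $G_\C z=Q_\C$, and all $G$-orbits in $Q$ are open.
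\end{proof}

\section{Groups that stabilise an isotropic subspace}

\subsection{The splitting}

\begin{prop}\label{split}
Let $\mf g\subset\mf p$ be a subalgebra whose image $\mf l$ in $\mf{gl}(I)$ is linearly transitive. After conjugation by an element of $\exp\mf n$, it has the form $\mf r+\mf h+\mf z$ with (a) and (b).
\end{prop}
\begin{proof}
Let $\hat{\mf g}\subset \mf p$ be the algebraic hull of $\mf g$. Its image in $\mf{gl}(I)\oplus\mf{so}(W)$ acts completely reducibly on $I\oplus W$, because $I$ is irreducible and $W$ is Euclidean. So the unipotent radical of $\hat{\mf g}$ is $\mf u=\hat{\mf g}\cap\mf n$.

By \cite{Mo2}, a real algebraic group is the semidirect product of its unipotent radical and a reductive subgroup, and every reductive subgroup is conjugate into the latter under the unipotent radical. We apply this to $\hat{\mf g}$ and to $\mf p$. After a conjugation we get
\[\hat{\mf g}=\hat{\mf r}\oplus\mf u,\qquad \hat{\mf r}\subset\mf{gl}(I)\oplus\mf{so}(W),\]
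where $\hat{\mf r}$ acts completely reducibly on $\mf n$. Thus $\mf u=[\hat{\mf r},\mf u]\oplus\mf u_0$, where $\mf u_0$ is the space of invariants.

Choose an element of $\hat{\mf r}$ lying over the element $E$ of Lemma \ref{element}. The real parts of its eigenvalues lie in $\Sigma$ on $\Hom(I^*,W)=I\otimes W$, and in $\Sigma+\Sigma$ on $\Lambda^2I$. Since these sets are disjoint,
\[\mf u=\mf h\oplus(\mf u\cap\Lambda^2I),\qquad \mf h:=\mf u\cap\Hom(I^*,W).\]
Since $0\notin\Sigma$, we have $\mf h\subset[\hat{\mf r},\mf u]$ and $\mf u_0\subset\Lambda^2I$.

By Chevalley's theorem $[\hat{\mf g},\hat{\mf g}]=[\mf g,\mf g]$ \cite[Corollary 7.9]{LAG}. Hence $[\hat{\mf r},\mf u]\subset\mf g$, and
\[\mf g=\mf r\oplus[\hat{\mf r},\mf u],\qquad \mf r:=\mf g\cap(\hat{\mf r}\oplus\mf u_0).\]
With $\mf z=\mf g\cap\Lambda^2I$ we obtain $\mf g=\mf r+\mf h+\mf z$. Condition (b) is clear, and (a) holds because $\mf l$ annihilates $\mf u_0$.
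\end{proof}

\subsection{The criterion for transitivity}

\begin{prop}\label{crit}
A group with Lie algebra $\mf g=\mf r+\mf h+\mf z$ satisfying (a) and (b) is transitive if and only if (c) holds.
\end{prop}
\begin{proof}
For $r\in\mf r$ let $r_0\in\mf l$ and $\beta_r\in\Lambda^2I$ denote the respective components. Consider a point $z=(v,0,\ell)$ of $Q$, so that $\ell(v)=-1/2$. Its tangent space is
\[T_zQ=\{(x,w,\ell')\mid \ell(x)+\ell'(v)=0\}.\]
We have $\mf hz=\mf h\ell\subset W$, while $(\mf r+\mf z)z$ lies in $I\oplus I^*$ and projects onto $I^*$. So the orbit of $z$ is open if and only if $\mf h\ell=W$ and
\begin{equation}\label{open}
F_z+\mf z\ell=\ker\ell,\quad\text{where } F_z=\{r_0v+\beta_r\ell\mid r\in\mf r,\ r_0\ell=0\}.
\end{equation}
Moreover, if $\mf h\ell=W$ for all $\ell\neq 0$, then every orbit contains a point of this form: apply $\exp X$ to $(v,w,\ell)$, where $X\in\mf h$ and $X\ell=-w$. It remains to show that (\ref{open}) holds for all such $z$ if and only if (\ref{ample2}) holds.

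{\em Conformal type.} Here $K_\ell=0$, so (\ref{ample2}) implies (\ref{open}). For the converse, note that $E$ is invertible on $\Lambda^2I$, so all $\beta_r$ vanish. The stabiliser of $\ell$ in $\mf l$ lies in $\mf{so}(I)$, and therefore annihilates the Euclidean dual of $\ell$. If $v$ is a multiple of this vector, then $F_z=0$, and (\ref{open}) becomes (\ref{ample2}).

{\em Exceptional type.} Again (\ref{ample2}) implies (\ref{open}). The module $\Lambda^2I\simeq\Lambda^3\R^{9,1}$ is irreducible. So all $\beta_r$ vanish, and we only have to exclude $\mf z=0$. Take $v$ proportional to the dual of $\ell$ for a $Spin(9)$-invariant Euclidean product. The stabiliser of $\ell$ in $\mf l$ has dimension at most $46-16=30$. It contains a subalgebra $\mf{spin}(7)$, of dimension $21$, that annihilates $v$. Hence $\dim F_z\le9<15$, and (\ref{open}) fails for $\mf z=0$.

{\em Classical type.} We claim that $K_\ell\subset F_z$ for all $z$, with equality for a suitable $v$. This will finish the proof.

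Write $\ell=\mathrm{Re}\,\lambda$ with $\lambda:I\to\D$ linear over $\D$. Then $K_\ell=\ker\lambda$ and $\lambda(v)\ne0$. Let $x\in K_\ell$. If $\mf s=\mf{sl}(n,\D)$, the map $y\mapsto x\lambda(y)$ belongs to $\mf s$, annihilates $\ell$, and sends $v$ to $x\lambda(v)$. If $\mf s=\mf{sp}(2n,\D)$, write $\lambda=\omega(e,\cdot)$ and use
\[y\mapsto\omega(e,y)x+\omega(x,y)e\]
instead. As $x$ varies, the images of $v$ fill $K_\ell$ in both cases. Every element of $\mf s$ lifts to $[\mf r,\mf r]$, and by (a) elements of $[\mf r,\mf r]$ have no $\Lambda^2I$-component. Hence $K_\ell\subset F_z$.

Now choose $v$ annihilated by $(\im\D)\ell$, and let $r\in\mf r$ satisfy $r_0\ell=0$. For $d\in\D$, the commutator $[r_0,d]$ of operators on $I^*$ lies in $\im\D$. Therefore
\[(d\ell)(r_0v)=-(r_0d\ell)(v)=-([r_0,d]\ell)(v)=0,\]
that is, $r_0v\in K_\ell$. The quadratic function $\ell\mapsto\beta_r(\ell,d\ell)$ is $\mf s$-invariant. It vanishes because $\mf s$ is linearly transitive, so $\beta_r\ell\in K_\ell$ as well. Thus $F_z=K_\ell$.
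\end{proof}

\subsection{The ample modules}

We now make Definition \ref{ample} explicit. If $I$ is complex, then $\Lambda^2I=\Lambda^{1,1}\oplus[\Lambda^{2,0}]$, where the second summand consists of the real parts of complex skew forms. In the unitary case $\Lambda^{1,1}=\R\omega\oplus\mf{su}(n)$, with $\omega$ the K\"ahler form. If $I$ is quaternionic, then
\[\Lambda^2I=\mathcal S\oplus(\mathcal H\otimes\im\HH).\]
Here $\mathcal S$ consists of the real parts of skew-Hermitian forms, $\mathcal H$ is the space of Hermitian forms, and $h\otimes d$ stands for $\mathrm{Re}(h(\cdot,\cdot)d)$. Under $\mf{sp}(n)$ we have $\mathcal S=\mf{sp}(n)$ and $\mathcal H=\R\oplus\mathcal H_0$.

\begin{prop}\label{table}
For $k=1$ the zero module is ample. For $k\ge2$, an $\mf l$-submodule $\mf z$ is ample exactly under the following conditions.
\begin{enumerate}
\item $\mf s=\mf{sl}(n,\R)$ or $\mf{sp}(2n,\R)$: always.
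\item $\mf s=\mf{sl}(n,\C)$ or $\mf{sp}(2n,\C)$: $\mf z\supset\Lambda^{1,1}$.
\item $\mf s=\mf{sl}(n,\HH)$: $\mf z\supset\mathcal S$ or $\mf z\supset\mathcal H\otimes\im\HH$.
\item The exceptional type, and $\mf k=\mf{so}(k),\ \mf g_2,\ \mf{spin}(7),\ \mf{spin}(9)$: $\mf z\ne0$.
\item $\mf k=\mf{su}(2)$ or $\mf u(2)$: $\mf z\supset\Lambda_L$ or $\mf z\supset\Lambda_R$.
\item $\mf k=\mf{su}(n)$ or $\mf u(n)$, $n\ge3$: $\mf z\supset\mf{su}(n)$, or else $\omega\in\mf z$ and $\mf z\cap[\Lambda^{2,0}]\ne0$.
\item $\mf{sp}(n)\subset\mf k\subset\mf{sp}(n)\oplus\mf{sp}(1)$, $n\ge2$: $\mf z\supset\mf{sp}(n)$, or else $\mf z=(\R\otimes E_1)\oplus(\mathcal H_0\otimes E_2)$ with $E_2\ne0$ and $E_1+E_2=\im\HH$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) There are no test pairs.

(2) The module $\Lambda^{1,1}$ is irreducible and ample. It does not occur in $[\Lambda^{2,0}]$, which vanishes on all test pairs.

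(3) The $\mf s$-modules $\mathcal S$ and $\mathcal H$ are absolutely irreducible and inequivalent. So $\mf z$ contains $\mathcal S$, or equals $\mathcal H\otimes E_1$ for a subspace $E_1\subset\im\HH$. On a test pair $(\ell,\ell d')$ with $d'$ imaginary, the two kinds of forms take the values $\mathrm{Re}(s(\ell,\ell)d')$ and $h(\ell,\ell)\mathrm{Re}(d'd)$. Since $s(\ell,\ell)\in\im\HH$ is arbitrary, $\mathcal S$ is ample. The module $\mathcal H\otimes E_1$ is ample exactly when $E_1=\im\HH$.

In the conformal type the submodules for $\mf l$ and for $\mf k$ are the same. Ampleness means $\mf z\ell=\ell^\perp$, so every $\mf z$ containing the Lie algebra of a group in (\ref{borel}) is ample.

(4) In the exceptional type $\Lambda^2I$ is irreducible. The groups $SO(k)$, $G_2$ and $Spin(7)$ are transitive on $2$-planes, so a submodule that vanishes on one test pair is zero. For $\mf{spin}(9)$ there are two irreducible summands, $\mf{spin}(9)$ and its orthogonal complement. The complement is ample because $\mf{spin}(9)$ contains no element of rank two, as one sees from the weights $\frac12(\pm t_1\pm t_2\pm t_3\pm t_4)$.

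(5) Say $\mf{su}(2)=\Lambda_L$. If $\mf z$ does not contain it, then $\mf z\subset\Lambda_R$, and ampleness forces $\dim\mf z=3$.

(6) The three summands $\R\omega$, $\mf{su}(n)$, $[\Lambda^{2,0}]$ have no common constituents. We have $\R\omega\ell=\R i\ell$. If $\mf z'\subset[\Lambda^{2,0}]$ is a non-zero submodule, then $\mf z'\ell$ is a non-zero $\mf{su}(n-1)$-submodule of $(\C\ell)^\perp$, hence all of it. The claim follows.

(7) If $\mf z\not\supset\mf{sp}(n)$, then it has the stated form for some subspaces $E_1,E_2\subset\im\HH$. The space $\mf z\ell$ equals $\ell E_1$ if $E_2=0$, and $\ell(E_1+E_2)\oplus(\ell\HH)^\perp$ otherwise.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be transitive. If it is irreducible, then it is in the table by Proposition \ref{irr}. Otherwise Lemma \ref{dich} and Proposition \ref{split} give (a) and (b), and Proposition \ref{crit} gives (c). Conversely, all listed groups are transitive by Propositions \ref{irr} and \ref{crit}.
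\end{proof}

\begin{proof}[Proof of Corollary \ref{ads}]
For $k=2$ the table reduces to item (1), because $Sp(2,\R)SO(2)=U(1,1)$ and $Sp(2,\R)SL(2,\R)=SO_0(2,2)$. In the reducible case, $\Lambda^2I$ is a line and $\mf l$ is $\mf{gl}(1,\C)$, $\mf{sl}(2,\R)$ or $\mf{gl}(2,\R)$. For $\mf{gl}(1,\C)$, ampleness means $\mf z=\Lambda^2I$. In the other two cases $\mf h=I\otimes U$ for a subspace $U\subset W$, and (c) gives $U=W$. If $W\ne0$, then $[\mf h,\mf h]=\Lambda^2I$ by (\ref{bracket}). Whenever $\Lambda^2I\subset\mf g$, we may drop the $\Lambda^2I$-components of $\mf r$, which gives item (3). The remaining case is $W=0$ and $\mf g\cap\Lambda^2I=0$. Then $\mf g=\mf l$ by (a), which is item (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{left}]
Put $k=q+1$. A complete simply connected manifold of curvature $-1$ is isometric to the universal cover of a component of $Q$ \cite{Wo}. So left translations identify $\mf g$ with the Lie algebra of a transitive subgroup of $SO(p,k)$ of dimension $p+k-1$. Conversely, the orbit maps of such a group are coverings, and the pulled-back metric is complete and left-invariant. We have to find these groups.

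If $V$ were irreducible, the proof of Proposition \ref{irr} would give a group in (\ref{borel}) of the same dimension as its sphere. This would be $SO(2)$ or $SU(2)$, whose indefinite real forms act reducibly. So we are in the second case of Theorem \ref{main}. With $m=p-k$ we have
\begin{equation}\label{count}
m+2k-1=\dim\mf g\ge\dim\mf l+\dim\mf h+\dim\mf z,\qquad\dim\mf h\ge m .
\end{equation}

In the classical and exceptional types, $\dim\mf l\le2k-1$ leaves only $\mf s=\mf{sl}(2,\D)$. For $\D=\C$ and $\D=\HH$, (\ref{count}) gives $\dim\mf z\le1$ and $\mf z=0$ respectively, which contradicts Proposition \ref{table}. For $\D=\R$ we get $\dim\mf h=m$, whereas $\mf h=I\otimes W$ as in the previous proof. So $m=0$ and $\mf g=\mf{sl}(2,\R)$.

In the conformal type, $\dim\mf l\ge k$ and $\dim\mf z\ge k-1$. So equality holds everywhere in (\ref{count}). Thus $\mf r$ is the graph of a homomorphism $\mf l\to\mf{so}(W)$, and evaluation at $\ell$ is a bijection $\mf h\to W$. The simply connected group with Lie algebra $\mf l$ covers a component of $\R^k\setminus0$. The only spheres with the homotopy type of a Lie group are $S^0$, $S^1$ and $S^3$, so $k\in\{1,2,4\}$.

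For $k=1,2$ we obtain the first two rows of the table, and $[\mf h,\mf h]\subset\mf z$ is automatic. For $k=4$ we have $\mf l\simeq\mf{su}(2)\oplus\R$. We identify $I^*$ with $\HH$ so that $\mf{su}(2)=\Lambda_L$. The centre is then spanned by some $1+R_c$. By Proposition \ref{table}, $\mf z$ is $\Lambda_L$ or $\Lambda_R$. For skew $\theta$, formula (\ref{bracket}) gives $\langle[X,Y],\theta\rangle=2\langle X,Y\theta\rangle$ for the trace products. Hence $[\mf h,\mf h]\subset\mf z$ is equivalent to the stated orthogonality. Conversely, all these data satisfy (a)--(c) and have the right dimension.
\end{proof}

\appendix
\section{Appendix: simply transitive groups of index three}

Let $I^*=W=\HH$, so that $Q\subset\R^{8,4}$ has signature $(8,3)$. Let $\mf r$ be spanned by the identity of $I^*$ and by the $L_a$, $a\in\im\HH$, acting on $I^*$ and $W$ simultaneously. For $t\in\R$ put
\[\mf z=\Lambda_L,\qquad\mf h_t=\Lambda_L\oplus\R(1+tR_i)\subset\Hom(\HH,\HH).\]
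The $L_a$ act on $\Hom(\HH,\HH)$ by commutators, so they preserve $\mf h_t$. Evaluation at $1$ maps $\mf h_t$ onto $\im\HH\oplus\R(1+ti)=\HH$. By (\ref{bracket}), the bracket of two elements of $\Lambda_L\subset\mf h_t$ lies in $\mf z$, and
\[[1+tR_i,L_a]=-L_a(1+tR_i)-(1-tR_i)L_a=-2L_a\in\mf z .\]
So $\mf g_t=\mf r\oplus\mf h_t\oplus\mf z$ is one of the algebras of Theorem \ref{left}.

We show that for $t\ne0$ it is not conjugate into $\mf{sp}(2,1)\oplus\mf{sp}(1)$. Otherwise its nilpotent elements would commute with a group $Sp(1)$ of isometries defining a quaternionic structure on $V$. For $X\in\mf h_t\setminus0$ the kernel of $X^2$ is $I^\perp$, and $\langle Xz,Xz\rangle=|X\ell|^2$. So $Sp(1)$ would act on $I^*=V/I^\perp$, transitively on rays, and would preserve all the quadratic forms $|X\ell|^2$. These forms would then be proportional. But $|L_j\ell|^2=|\ell|^2$, while
\[|(1+tR_i+L_j)\ell|^2=(2+t^2)|\ell|^2+2t\langle\ell i,j\ell\rangle .\]
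The last term vanishes at $\ell=1$, but not identically.

To obtain such groups in signature $(4n,3)$ for every $n\ge2$, add $n-2$ copies of $\HH$ to $W$ and a copy of $\mf h_0$ for each of them.

\end{document}
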